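\documentclass[aps,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title{Global Convergence and Pattern Formation in Competitively Coupled Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Competitively coupled maps were proposed by Killingback, Loftus and Sundaram as a simple mechanism for stationary spatial patterns, on the evidence of a linear instability and of simulations. We determine their long-time behavior rigorously. For Ricker and Hassell site maps, and for Maynard Smith maps with exponent at most three, linear stability of a single site implies that every orbit converges to a fixed point, on every finite network and at every coupling strength. The proof uses a rational Lyapunov function which remains monotone when the quadratic function known from earlier work does not. Below a spectral threshold one state attracts all positive orbits. Above it, for all but finitely many couplings, almost every orbit converges to a stable pattern with empty sites, and the set of these patterns does not depend on the site map. Some hypothesis on the site map is necessary: a globally stable unimodal map can sustain a stable oscillation of period four under weak coupling.
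\end{abstract}
\maketitle

\section{INTRODUCTION}

A theory of stationary pattern formation has two things to explain. The uniform state must lose its stability, and the motion that follows must come to rest. Since the work of Turing~\cite{Turing}, the first has usually been settled by linearization. The second is a global question and is often left to simulation. It is especially delicate for coupled map lattices~\cite{Kaneko}, where a discrete update can overshoot and sustain oscillations that have no counterpart in continuous time.

Killingback, Loftus and Sundaram~\cite{KLS} studied networks of maps in which neighboring sites compete, so that the growth of each site depends on its own population plus $\alpha$ times that of its neighbors. They took the site map to be a Ricker, Hassell or Maynard Smith map with a stable fixed point. They found the value of $\alpha$ at which the homogeneous state becomes linearly unstable, and above that value they observed stationary patterns on several lattices. From this they argued that stable pattern formation depends neither on the geometry nor on the choice of unimodal site map.

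In this paper we prove a global form of that statement and identify a limit to it. Our main result is that \emph{for Ricker and Hassell maps, and for Maynard Smith maps with exponent $b\le3$, linear stability of an isolated site forces every orbit of every finite network to converge to a fixed point}. There is no restriction on the coupling, and fixed points need not be isolated. It follows that the linear threshold is also the global one, and that typical orbits above it end in stable patterns. Every parameter set simulated in Ref.~\cite{KLS} is covered. We also show by an explicit example that the conclusion fails for general unimodal maps, even globally stable ones.

The corresponding differential equation is the symmetric Lotka--Volterra system, for which MacArthur~\cite{MacArthur} found a quadratic Lyapunov function. Its stable equilibria have been studied on sparse graphs~\cite{Marcus} and on rings~\cite{Li}, and for strong competition they are the maximal independent sets of the graph~\cite{Mooij}. We make no claim to these descriptions of equilibria. Our concern is whether the discrete dynamics reaches them.

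In discrete time, Cull~\cite{Cull} proved global stability for the standard one-dimensional population maps by enveloping them with linear fractional involutions. For several species, sufficient conditions for global stability have been obtained by monotonicity~\cite{Balreira} and by split Lyapunov functions~\cite{BaigentHou}. The closest earlier result we know is that of Baigent \emph{et al.}~\cite{Baigent}, who used a quadratic Lyapunov function to show that all orbits of the two-species Ricker map converge when the growth rates are at most two. A quadratic function also governs the multiplicative updates of Lee and Seung~\cite{LeeSeung}. Guigues~\cite{Guigues} recently used one to prove global convergence of graph normalization, which corresponds to the growth factor $F(u)=1/u$ and has no overshoot.

Our Lyapunov function reduces to the quadratic one in the Ricker case, and there we are extending the idea of Ref.~\cite{Baigent} to networks. For the other two families the quadratic function is not monotone in general, even on one site. The new ingredient is a rational function, built from Cull's envelope, whose increment on any symmetric network is exactly a sum of three nonnegative terms. To pass from it to convergence of each orbit we adapt the relative entropy argument of Losert and Akin~\cite{LosertAkin}. One case is left incomplete: for Maynard Smith maps with $b>3$ we obtain convergence in only part of the stable range.

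\section{COMPETITIVELY COUPLED MAPS}

Let $\Gamma$ be a simple graph with $m$ nodes and adjacency matrix $A=(a_{ij})$. The competitively coupled map network of Ref.~\cite{KLS} is the map $\Phi$ of $[0,\infty)^m$ given by
\begin{equation}
x_i(t+1)=x_i(t)\,F(u_i(t)),\qquad u=Bx,
\label{model}
\end{equation}
with $B=I+\alpha A$ and $\alpha\ge0$. In this section $B$ may be any symmetric matrix with nonnegative entries and positive diagonal. This also covers such matrices $\tilde B$ with symmetry weakened to $c_i\tilde B_{ij}=c_j\tilde B_{ji}$ for some $c_i>0$, through the change of variables $x_i\mapsto c_ix_i$.

We assume throughout that $F:[0,\infty)\to(0,\infty)$ is continuous, strictly decreasing, and $C^2$ on $(0,\infty)$. The site map is $f(u)=uF(u)$, and we choose units in which its positive fixed point is $1$. Put $r=-F'(1)$. Then $f'(1)=1-r$, so the fixed point is linearly stable exactly when $0<r<2$. In these units the three families of Ref.~\cite{KLS}, with $\lambda=F(0)>1$, are
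\begin{align}
&\text{Ricker:} & F&=e^{r(1-u)}, & r&=\ln\lambda, \nonumber\\
&\text{Hassell:} & F&=(\eta+\theta u)^{-b}, & r&=b\theta,\quad \eta=\lambda^{-1/b}, \label{families}\\
&\text{Maynard Smith:} & F&=(\eta+\theta u^b)^{-1}, & r&=b\theta,\quad \eta=\lambda^{-1}, \nonumber
\end{align}
where $b>0$ and $\theta=1-\eta\in(0,1)$.

A point $p$ is fixed if and only if $(Bp)_i=1$ at every site with $p_i>0$. MacArthur's function is
\begin{equation}
V(x)=\sum_i x_i-\tfrac12\,x^{T}Bx .
\end{equation}
It need not increase along orbits of (\ref{model}). For a single site with the stable Hassell map $b=2$, $\lambda=100$, the point $1/9$ is sent to $25/9$, and $V$ falls from a positive to a negative value.

To repair this, fix $\beta\in[0,1)$ and write $s(u)=1+\beta(u-1)$, which is positive for $u\ge0$. Consider two conditions on the site map alone:
\begin{align}
&E(u):=u+f(u)-2+\beta(u-1)(f(u)-1)\ \text{ has the sign of } u-1 \text{ for all } u\ge0,
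\tag{H1}\\
&\phi(u):=F(u)/s(f(u))^2\ \text{ is nonincreasing.}
\tag{H2}
\end{align}
Condition (H1) is Cull's: the graph of $f$ lies below that of the involution $u\mapsto1-(u-1)/s(u)$ for $u<1$, and above it for $u>1$. Condition (H2) is what allows it to be used on a network. It holds automatically when $\beta=0$.

\begin{theorem}\label{conv}
Suppose that $0<r<2$ and that (H1) and (H2) hold for some $\beta\in[0,1)$. Then, for every symmetric nonnegative matrix $B$ with positive diagonal, every orbit of (\ref{model}) converges to a fixed point.
\end{theorem}

\begin{proof}
\emph{Boundedness.} Put $y=B_{ii}x_i$. Since $u_i\ge y$, we have $y(t+1)\le f(y(t))$, and $f(y)<y$ for $y>1$. Hence $y(t)$ never exceeds the larger of $y(0)$ and $\max_{[0,1]}f$. All the $u_i(t)$ therefore lie in a compact interval $[0,U]$.

\emph{The Lyapunov function.} Define
\begin{equation}
W(x)=\sum_i x_i\,h(u_i),\qquad h(u)=1-\frac{u-1}{s(u)} .
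\label{W}
\end{equation}
For $\beta=0$ this is $2V$. Direct expansion gives, for $u,v,w\ge0$,
\begin{align}
u\,h(u)&=1-(1-\beta)\frac{(u-1)^2}{s(u)}, \label{id1}\\
h(v)&=h(w)-\frac{v-w}{s(w)^2}+\frac{\beta(v-w)^2}{s(w)^2s(v)} . \label{id2}
\end{align}
We also have $(u-1)^2s(f)-(f-1)^2s(u)=(u-f)E(u)$, where $f=f(u)$. Together with (\ref{id1}) this yields
\begin{equation}
F(u)h(f(u))-h(u)=g(u):=\frac{(1-\beta)\,(1-F(u))\,E(u)}{s(u)\,s(f(u))} .
\label{g}
\end{equation}

Write $x'=\Phi(x)$ and $v=Bx'$, and let $F_i,f_i,\phi_i$ denote values at $u_i$. Applying (\ref{id2}) with $w=f_i$, and then (\ref{g}), gives
\[
W(x')-W(x)=\sum_i x_i\Big[g(u_i)-\phi_i(v_i-f_i)+\beta\phi_i\frac{(v_i-f_i)^2}{s(v_i)}\Big].
\]
Now $v_i-f_i=\sum_jB_{ij}x_j(F_j-F_i)$. By the symmetry of $B$, any numbers $\chi_i$ therefore satisfy
\begin{equation}
\sum_i x_i\chi_i(v_i-f_i)=-\frac12\sum_{i,j}B_{ij}x_ix_j(\chi_i-\chi_j)(F_i-F_j).
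\label{sym}
\end{equation}
Taking $\chi_i=\phi_i$, we arrive at the identity
\begin{equation}
W(x')-W(x)=\sum_i x_i\,g(u_i)
+\frac12\sum_{i,j}B_{ij}x_ix_j(\phi_i-\phi_j)(F_i-F_j)
+\beta\sum_i x_i\phi_i\frac{(v_i-f_i)^2}{s(v_i)} .
\label{key}
\end{equation}

The last sum is nonnegative. So is the middle one, because $F$ and $\phi$ are both nonincreasing. By (H1), $g(u)>0$ for $u\ne1$, and $g(u)/(u-1)^2\to(1-\beta)r(2-r)>0$ as $u\to1$. Thus $g(u)\ge c(u-1)^2$ on $[0,U]$ for some $c>0$. Since $W$ is bounded along the orbit,
\begin{equation}
\sum_{t\ge0}N(x(t))<\infty,\qquad N(x):=\sum_i x_i(u_i-1)^2 .
\label{sum}
\end{equation}
Every limit point $p$ of the orbit has $N(p)=0$, and so is a fixed point.

\emph{Uniqueness of the limit point.} Fix a limit point $p$, let $S=\{i:p_i>0\}$, and put $w=Bp$. Since $W$ is nondecreasing, $W(x(t))\le W(p)=\sum_ip_i$ for all $t$. Also $h(u)=1-(u-1)+\beta(u-1)^2/s(u)\ge 1-(u-1)$. Hence every point $x$ of the orbit satisfies
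\begin{equation}
\sum_i(x_i-p_i)\le\sum_i x_i(u_i-1).
\end{equation}
Using the symmetry of $B$ once more, we deduce that
\begin{equation}
\sum_ip_i(u_i-1)=\sum_jx_j(w_j-1)+\sum_j(x_j-p_j)
\le\sum_jx_j(w_j-1)+\sum_ix_i(u_i-1).
\label{mass}
\end{equation}

Consider the relative entropy
\[
D(x)=\sum_i(x_i-p_i)-\sum_{i\in S}p_i\ln(x_i/p_i).
\]
It is nonnegative and continuous near $p$, and its sublevel sets shrink to $p$. On $[0,U]$ both $F(u)-1$ and $\ln F(u)$ equal $-r(u-1)+O((u-1)^2)$. So, by (\ref{mass}), there is a constant $C_1$ such that along the orbit
\[
D(x')-D(x)=\sum_ix_i(F_i-1)-\sum_{i\in S}p_i\ln F_i
\le r\sum_jx_j(w_j-1)+C_1\sum_i(x_i+p_i)(u_i-1)^2 .
\]
In a small neighborhood of $p$ we have $p_i\le2x_i$ for all $i$. There we also have $|u_j-1|\ge|w_j-1|/2$, and thus $|w_j-1|\le4(u_j-1)^2/|w_j-1|$, for each $j$ with $w_j\ne1$. Consequently $D(x')-D(x)\le C_2N(x)$ at the orbit points in this neighborhood.

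Let $\epsilon>0$ be so small that $\{D<2\epsilon\}$ lies in the neighborhood. By (\ref{sum}) we can choose $t_0$ with $D(x(t_0))<\epsilon$ and $C_2\sum_{t\ge t_0}N(x(t))<\epsilon$. Induction gives $D(x(t))<2\epsilon$ for all $t\ge t_0$. As $\epsilon$ is arbitrary, $x(t)\to p$.
\end{proof}

The range of $r$ cannot be extended beyond $2$. For $r>2$ the function $f(f(u))-u$ is positive near $0$ and negative just below $1$, so $f$ has a $2$-cycle, and every regular network has a homogeneous one.

We now check the hypotheses, first for the Ricker map and then for the other two families. Let $Q_b(u)=(u^b-1)/(u-1)$, with $Q_b(1)=b$, and let $\mu_b=\max_{0\le u\le2}(2-u)Q_b(u)$.

\begin{theorem}\label{maps}
Let $0<r<2$. Conditions (H1) and (H2) hold for some $\beta\in[0,1)$ for every Ricker map, every Hassell map, and every Maynard Smith map with $b\le3$. For Maynard Smith maps with $b>3$ they hold if $\theta\mu_b<2$.
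\end{theorem}

\begin{proof}
\emph{Ricker map.} Take $\beta=0$. Then $E(1)=0$ and $E'(u)=1+(1-ru)e^{r(1-u)}\ge1-e^{r-2}>0$.

\emph{Hassell map.} Take $\beta=\theta$ and use $s=s(u)=\eta+\theta u$ as the variable. Then $F=s^{-b}$ and $s(f)=\eta+(s-\eta)s^{-b}$, so that
\begin{align}
\theta E&=s(u)s(f)-1=\eta\,(s-s^{1-b})+s^{2-b}-1, \label{HE}\\
\phi^{-1/2}&=\eta\,(s^{b/2}-s^{-b/2})+s^{1-b/2}. \label{Hphi}
\end{align}
If $b\le2$, then (\ref{HE}) visibly has the sign of $s-1$, and (\ref{Hphi}) is increasing.

If $b>2$, the stability condition $b\theta<2$ reads $b-2<b\eta$. Differentiating with respect to $s$ and using this inequality, we find
\[
\frac{d(\theta E)}{ds}>\eta s^{-b}\,(s^b-bs+b-1)\ge0,\qquad
\frac{d\phi^{-1/2}}{ds}>\frac{b\eta}{2}\,s^{-b/2}\,(s^{b-1}+s^{-1}-1)>0 .
\]
The first bracket is nonnegative by convexity of $s^b$. The second is positive because one of $s^{b-1}$ and $s^{-1}$ is at least $1$. Since $E$ vanishes at $s=1$, both conditions follow.

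\emph{Maynard Smith map.} Put $G=1/F=\eta+\theta u^b$. Then $GE=(u-1)[1+s-\theta Q_b\,(1+s-u)]$. So (H1) follows from
\begin{equation}
\theta\,Q_b(u)\,(1+s(u)-u)<1+s(u),
\label{MSE}
\end{equation}
which needs checking only where $1+s-u>0$. Note that $Q_b(u)$ is positive and nondecreasing in $b$. Condition (H2) says that
\begin{equation}
\phi^{-1/2}=(1-\beta)\,G^{1/2}+\beta\,uG^{-1/2}
\label{MSphi}
\end{equation}
is nondecreasing. There are three cases.

(a) If $b\le2$, take $\beta=\theta$. Since $Q_b\le1+u$, the left side of (\ref{MSE}) is at most $\theta(2-\theta+u-\eta u^2)$. This is less than $2-\theta+\theta u=1+s$. Both $G$ and $u^2/G$ are increasing, and hence so is (\ref{MSphi}).

(b) If $\theta\mu_b<2$, take $\beta=0$. Then (\ref{MSE}) holds by the definition of $\mu_b$. For $b\le3$ this includes every $\theta<2/3$, because $(2-u)Q_3(u)=3-(u-1)^2(u+1)\le3$.

(c) There remains $2<b<3$ with $2/3\le\theta<2/b$. Take $\beta=3-b$ and consider
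\begin{align*}
H(u)&=(u-1)\big[b(1+s)-2Q_b\,(1+s-u)\big]\\
&=2(b-2)u^{b+1}-2(b-1)u^b+b(3-b)u^2+(b-1)(b-2)(2u-1).
\end{align*}
One checks that $H(1)=H'(1)=H''(1)=0$. The coefficients have three changes of sign, so by Descartes' rule, which is valid for real exponents, $H$ has no other positive zero. As $H(0)<0$ and $H\to+\infty$ at infinity, $H$ has the sign of $u-1$. Thus $2Q_b(1+s-u)\le b(1+s)$, and (\ref{MSE}) follows from $\theta<2/b$.

The derivative of (\ref{MSphi}), multiplied by $2G^{3/2}$, is
\[
(b-2)\,GG'+\beta\,[2\eta-(b-2)\theta u^b]=(b-2)\theta u^{b-1}(bG-\beta u)+2\beta\eta .
\]
For $u\le1$ the left side is positive, since the square bracket is at least $2-b\theta$. For $u\ge1$ the right side is positive, since $bG\ge b\theta u>u>\beta u$.
\end{proof}

\section{SPATIAL PATTERN FORMATION}

We return to $B=I+\alpha A$ and ask which fixed points are reached. Suppose that $\Gamma$ has at least one edge, let $\nu<0$ be the least eigenvalue of $A$, and put
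\begin{equation}
\alpha_c=1/|\nu| .
\end{equation}
For a fixed point $p$ with support $S$, let $B_S$ be the principal submatrix of $B$ on $S$. Call $p$ \emph{saturated} if $(Bp)_j\ge1$ for all $j$. Call it a \emph{stable pattern} if
\begin{equation}
B_S\ \text{is positive definite}\qquad\text{and}\qquad (Bp)_j>1\ \text{ for all } j\notin S .
\label{stable}
\end{equation}
Neither notion involves $F$. A state is \emph{positive} if all its components are.

\begin{theorem}\label{patterns}
Let $F$ satisfy the hypotheses of Theorem~\ref{conv}, and let $f$ be $C^1$ on $[0,\infty)$ and real analytic on $(0,\infty)$. This includes all the maps in Theorem~\ref{maps}.

(i) If $\alpha<\alpha_c$, all positive orbits converge to the unique maximizer of $V$ on $[0,\infty)^m$. If $\Gamma$ is regular of degree $k$, this is the homogeneous state $x_i=1/(1+k\alpha)$.

(ii) For any $\alpha$, almost every positive orbit converges to a saturated fixed point with $B_S$ positive semidefinite. If $\alpha>\alpha_c$, this limit has both empty and occupied sites.

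(iii) The linearly stable fixed points are exactly the stable patterns. For all but finitely many $\alpha$, almost every positive orbit converges exponentially to one of them. This holds on every graph if $1/\alpha$ is not an algebraic integer.
\end{theorem}

\begin{proof}
A positive orbit converges to some fixed point $p$. If $(Bp)_j<1$, then $x_j(t)$ would eventually grow geometrically. So $p$ is saturated, and in particular $p\ne0$.

The saturated fixed points are precisely the points satisfying the first-order conditions for a maximum of $V$ on $[0,\infty)^m$. For $\alpha<\alpha_c$ the matrix $B$ is positive definite, so $V$ is strictly concave and there is only one such point. On a regular graph the homogeneous state is one. This proves (i).

At a fixed point the Jacobian $J$ is block triangular. Its eigenvalues are $F((Bp)_j)$ for $j\notin S$, and $1-r\sigma$, where $\sigma$ runs over the eigenvalues of $PB_S$ with $P=\diag(p_i)_{i\in S}$. This matrix is similar to $P^{1/2}B_SP^{1/2}$, so the $\sigma$ are real and have the same signs as the eigenvalues of $B_S$. It is also similar to the stochastic matrix $B_SP$, so $\sigma\le1$. Since $0<r<2$, linear stability is equivalent to (\ref{stable}). Moreover, $J$ has an eigenvalue greater than $1$ whenever $B_S$ has a negative eigenvalue.

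Let $p$ be a saturated fixed point of the latter kind. Then $\Phi$ is $C^1$ on a neighborhood of $p$ in $\mathbb R^m$. Split $\mathbb R^m=X_1\oplus X_2$ according to the eigenvalues of $J$ with modulus $>1$ and $\le1$. For small $\delta>0$ there are norms on these spaces with
\[
\|Jz_1\|\ge(1+4\delta)\|z_1\|,\qquad\|Jz_2\|\le(1+\delta)\|z_2\| .
\]
Give $\mathbb R^m$ the larger of the two norms, and take a closed ball $\mathcal U$ about $p$ on which $\Phi-J$ has Lipschitz constant at most $\delta$. If two points of $\mathcal U$ differ by $z$ with $\|z_1\|\ge\|z_2\|$, then their images differ by $z'$ with $\|z_1'\|\ge(1+3\delta)\|z_1\|\ge\|z_2'\|$. So two distinct points in one translate of $X_1$ cannot both stay in $\mathcal U$ forever. By Fubini's theorem, the compact set of points that stay in $\mathcal U$ has measure zero. The interiors of countably many such balls cover all the fixed points in question.

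Next, on the positive orthant,
\[
D\Phi=\diag(F(u_i))+\diag(x_iF'(u_i))\,B .
\]
As $x\to0$ we have $|x_iF'(u_i)|\le|f'(u_i)-F(u_i)|\to0$, so $\det D\Phi\to F(0)^m\ne0$. Being analytic, the determinant vanishes only on a null set. Hence preimages of null sets under $\Phi$ are null. The positive states whose orbits eventually stay in one of the chosen balls therefore form a null set. For $\alpha>\alpha_c$ the full matrix $B$ has a negative eigenvalue, so a limit with $B_S$ positive semidefinite must have an empty site. This proves (ii).

Finally, for nonempty $S$ and $j\notin S$, consider the polynomials in $\alpha$
\[
R_S=\det B_S,\qquad R_{S,j}=\alpha\sum_{i\in S}a_{ji}\,(\adj(B_S)\mathbf 1)_i-\det B_S .
\]
They have integer coefficients and constant terms $1$ and $-1$. So they have finitely many roots in all, and the reciprocal of each root is an algebraic integer. Away from these roots, a fixed point with support $S$ has $B_S$ invertible and $(Bp)_j-1=R_{S,j}/R_S\ne0$. The limits in (ii) then satisfy (\ref{stable}), which proves (iii).
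\end{proof}

Statements (ii) and (iii) apply with probability one to any positive random perturbation of the homogeneous state that has a density, however small the perturbation is. The couplings used in Ref.~\cite{KLS} are $0.26$, $0.35$, $0.45$, $0.49$ and $0.53$. Their reciprocals are rational numbers that are not integers, so (iii) applies to all of them on lattices of any size.

Consider first a ring of even length. Here $\nu=-2$, so the linear threshold $\alpha_c=1/2$ of Ref.~\cite{KLS} is the global threshold. A run of $L<m$ consecutive sites has least eigenvalue $-2\cos(\pi/(L+1))$. By (ii), a typical limit therefore has an empty site in every such run with $2\alpha\cos(\pi/(L+1))>1$. Conditions (\ref{stable}) also characterize the stable, uninvadable equilibria of the Lotka--Volterra equation, so the classification of these on the ring~\cite{Li} describes the attractors of the map lattice as well.

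For the periodic square lattice of even side, $\nu=-4$ with either four or eight neighbors, which gives $\alpha_c=1/4$. For the hexagonal lattice, and for the triangular lattice with side divisible by three, $\nu=-3$ and $\alpha_c=1/3$.

On the square lattice with four neighbors, a typical limit has an empty site in every $L\times L$ block with $L$ less than the side and $4\alpha\cos(\pi/(L+1))>1$. By saturation, each empty site has a neighbor with value at least $1/(4\alpha)$. At $\alpha=0.26$, for example, every $11\times11$ block contains an empty site next to a site with value above $0.96$. Just below the threshold all sites tend to a common value close to $1/2$. \emph{The pattern thus appears at full amplitude as soon as $\alpha$ exceeds $\alpha_c$.}

For $\alpha>1$ the outcome is explicit on any graph. Positive semidefiniteness of $B_S$ forbids an edge inside $S$, so $p$ is the indicator function of an independent set. Saturation says that this set is maximal, and then (\ref{stable}) holds. Almost every positive orbit therefore converges to a maximal independent set, as it does in continuous time~\cite{Mooij}.

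\section{DEPENDENCE ON THE LOCAL MAP}

It is natural to ask whether (H1) and (H2) could be replaced by global stability of the site map. That assumption does exclude the simplest kind of oscillation.

\begin{proposition}\label{two}
If every positive orbit of $f$ converges to $1$, then (\ref{model}) has no orbit of least period two, for any symmetric nonnegative $B$ with positive diagonal.
\end{proposition}

\begin{proof}
The function $f(f(u))-u$ has no positive zero other than $1$. It is positive on $(0,1)$ because $F(0)>1$. It is negative on $(1,\infty)$, since otherwise the even iterates would move away from $1$. Thus $F(u)F(f(u))-1$ has the sign of $1-u$ for $u>0$.

Suppose that $\Phi(\Phi(x))=x$, and let $v=B\Phi(x)$. At each occupied site $F(u_i)F(v_i)=1$. Since $F$ is decreasing, $v_i-f_i$ has the sign of $1-u_i$, which is also the sign of $F_i-1$. So every term of $\sum_ix_i(F_i-1)(v_i-f_i)$ is nonnegative. By (\ref{sym}) the sum is nonpositive. Hence $u_i=1$ at every occupied site, and $x$ is fixed.
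\end{proof}

This applies to all Maynard Smith maps with $0<r<2$, including those with $b>3$, because $u\mapsto u^b$ conjugates them to Hassell maps with the same $r$. Longer periods, however, do occur for other site maps, even well below the threshold.

\begin{theorem}\label{four}
Let $\Gamma$ be bipartite and regular of degree $k$, and let $0<k\alpha<1/2$. There is a smooth unimodal map $f(u)=uF(u)$ with $F'<0$, whose fixed point is linearly stable and attracts all of $(0,\infty)$, such that (\ref{model}) has a linearly stable orbit of least period four.
\end{theorem}

\begin{proof}
Put $\gamma=k\alpha$ and define, with indices taken modulo $4$,
\[
c_0=\frac1{1+2\gamma},\qquad c_2=\frac2{2+\gamma},\qquad c_3=\frac{c_2}{c_2+\gamma c_0},\qquad c_1=2c_3,\qquad w_t=c_t+\gamma c_{t+2}.
\]
Then $c_{t+1}=c_t/w_t$ for $t=1,2,3$. Also $1/2<c_0<c_2$ and $c_3>c_0$. Setting $\Delta=(1+2\gamma)^{-1}-(2+\gamma)^{-1}>0$, we have
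\[
w_0=1-2\gamma\Delta<1,\qquad w_2=1+\gamma\Delta>1,\qquad w_1>w_3=c_3/c_0>1 .
\]

Let $\Lambda=c_1/c_0$, so that $\Lambda w_0>c_1>1$. Choose a smooth map $f_0$ equal to $\Lambda u$ on a neighborhood of $[0,w_0]$ and equal to $1$ on $[1,\infty)$. Take it concave and increasing up to its maximum, and nonincreasing after that. Then $F_0(u)=f_0(u)/u$ is nonincreasing, and exceeds $1$ for $u<1$.

Give the two classes of the bipartition the values $c_t$ and $c_{t+2}$ at time $t$. A site with value $c_t$ has $u_i=w_t$, and $c_tF_0(w_t)=c_{t+1}$. So this is an orbit for $F_0$, and its least period is four because $c_0\ne c_2$.

Linearize in the coordinates $\ln x_i$. For a site with value $c_0$, the row of the Jacobian is that of the identity matrix. For a site with value $c_t$ and $t\neq0$, the row has entries $\delta_{ij}-B_{ij}x_j/w_t$, whose absolute values sum to $2\gamma c_{t+2}/w_t$. This is less than $1$, because $\gamma c_{t+2}<c_t$ for $t=1,2,3$. In the maximum norm the Jacobian therefore has norm at most $1$ at even times and less than $1$ at odd times. The orbit is linearly stable.

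Now put $F(u)=F_0(u)e^{-\epsilon(u-1)}$. For small $\epsilon>0$ the stable orbit persists, by the implicit function theorem. We have $F'<0$ and $f'(1)=-\epsilon$. The map $f$ is unimodal, since $f'/f=f_0'/f_0-\epsilon$ changes sign exactly once.

It remains to check global stability of $f$. Let $M$ be a Lipschitz constant for $f$ on $[0,1]$, valid for all $\epsilon\le1$, and suppose that $2M\epsilon<1$. Then
\[
u<f(u)\le1+M(1-u)\ \text{ for } 0<u<1,\qquad 0<1-f(u)\le\epsilon(u-1)\ \text{ for } u>1 .
\]
So the function equal to $2M(1-u)$ on $(0,1]$ and to $u-1$ on $[1,\infty)$ decreases strictly under $f$, except at $u=1$. Every positive orbit lies in $(0,1]$ at time $0$ or $1$, and hence converges to $1$.
\end{proof}

In this example $\alpha<\alpha_c=1/k$, so the homogeneous state is linearly stable and is the only saturated fixed point. Nevertheless an open set of initial states oscillates forever. On the square lattice the two sublattices of the checkerboard take turns to flare up.

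\section{CONCLUSIONS}

For Ricker and Hassell maps, and for Maynard Smith maps with $b\le3$, we have shown that linear stability of one site implies convergence of every orbit on every finite competitively coupled network. The least eigenvalue of the graph separates a regime with a single attracting state from one in which typical orbits settle on patterns with empty sites. Up to a change of scale, these patterns are the same for all such maps. The robustness proposed in Ref.~\cite{KLS} is thus a theorem for these families, although Theorem~\ref{four} shows that it does not extend to all stable unimodal maps.

For Maynard Smith maps with $b>3$ and $2/\mu_b\le\theta<2/b$, we have excluded period two but have not proved convergence. We also do not know whether (H1) alone suffices in Theorem~\ref{conv}. Finally, our results do not say which of the stable patterns a given initial state selects, and this may well depend on the site map.

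\end{document}
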